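\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Traces on a half-line]{Random walks and L\'evy processes
determined by their traces on a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Borel-type theorem in a half-plane for differences of powers of two
functions (Theorem \ref{thm:main}). We use it to decide at which sets of times
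the positive part of a random walk or a L\'evy process determines the whole
law. For random walks, any infinite set of times with greatest common divisor
one suffices, and no finite set does. This settles a statement announced by
Ostrovskii and Ulanovskii in 1989. It is true for probability measures and
false for signed measures, for which we give the correct criterion. For L\'evy
processes that are unbounded above, we find all determining sets of times. In
particular, three times that are not all commensurable suffice, while two
never do.
\end{abstract}

\maketitle

\section{Introduction and main results}

The problem of recovering a probability law from a half-line goes back to
Kolmogorov, who asked whether an infinitely divisible law that is normal on a
half-line must be normal. Rossberg \cite{Ros74} confirmed this in 1974.
Ibragimov \cite{Ibr77} then treated infinitely divisible laws whose
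characteristic function extends holomorphically to a half-plane. Ostrovskii
\cite{Ost85} used value distribution theory to obtain similar results for a
single convolution power $\mu^{*n}$, $n\ge3$, of a measure with a rapidly
decreasing tail. Without such decay one power is not enough, and one has to
ask which families of powers are.

We first fix some notation. The \emph{trace} of a finite complex Borel measure
$\mu$ on $\R$ is its restriction to $(0,\infty)$, and
$$\widehat\mu(x)=\int_\R e^{-ixy}\,d\mu(y).$$
Let $\Hp=\{z:\im z>0\}$. Let $H^\infty$ be the algebra of bounded holomorphic
functions in $\Hp$, and let $\B$ consist of those which are continuous up to
$\R$. A quotient of two functions of $H^\infty$ is said to be of \emph{bounded
type}. We identify such functions with their boundary functions. Two measures
have the same trace exactly when the difference of their transforms lies in
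$\B$.

\begin{definition}
A set $S\subset(0,\infty)$ is \emph{admissible} if it has at least three
elements and is not a finite subset of $h\Z$ for any $h>0$.
\end{definition}

Thus every infinite set is admissible, and so is $\{1,\sqrt2,2\}$.

Our setting resembles that of Huang and Ng \cite{HN22}. They consider a
linear combination of entire functions such that the zeros of the terms and of
the sum satisfy $\sum|\im(1/z_n)|<\infty$. In a half-plane these zeros are so
sparse that Borel's theorem, in the form due to Rossi \cite{Ro88}, bounds the
characteristics of the quotients of the terms. Equality of traces leads to a
relation of the same kind,
\begin{equation}\label{eq:main}
e^{tu}-e^{tv}=a_t,\qquad t\in S.
\end{equation}
The exponentials have no zeros, and the zeros of $a_t\in\B$ obey the Blaschke
condition, which is the above condition in $\Hp$. Rossi's theorem cannot be
quoted directly, since $u$ and $v$ are given only on $\R$ and we cannot afford
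a logarithmic error term. By running Borel's Wronskian argument for three
values of $t$ at once, we overcome both difficulties and obtain the following

\begin{theorem}\label{thm:main}
Let $S$ be admissible, and let $E\subset\R$ be an open set whose complement
has measure zero. Let $u,v:E\to\C$ be continuous, with $\re u\le0$ and
$\re v\le0$, and suppose that $u-v$ is constant on no set of positive measure.
Assume that \eqref{eq:main} holds on $E$ with $a_t\in\B$.
\begin{enumerate}
\item If $S$ is unbounded, then $e^{t(u+v)}\in H^\infty$ for every $t\in S$.
\item If $S$ is contained in no $h\Z$, then $u+v$ is almost everywhere the
boundary function of a holomorphic function $W$ in $\Hp$ such that $\re W$ has
a positive harmonic majorant.
\end{enumerate}
\end{theorem}

\subsection{Random walks}

The traces of all the powers $\mu^{*n}$ carry the same information as the
upward space-time Wiener--Hopf factor of the random walk with step law $\mu$.
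Motivated by a conjecture of Vigon, Chaumont and Doney \cite{CD20} conjectured
that these traces determine $\mu$, and proved this for several classes of
laws. The general case is due to Kwa\'snicki.

\begin{theorem}[Kwa\'snicki \cite{Kw20}]\label{thm:Kw}
Let $\mu,\nu$ be finite signed measures, and let $\mu$ have non-zero trace. If
$\mu^{*n}$ and $\nu^{*n}$ have the same trace for every $n\in\N$, then
$\mu=\nu$.
\end{theorem}

A much stronger statement was announced without proof by Ostrovskii and
Ulanovskii \cite{OU89}. We follow the account of it in \cite{Kw20}:

\medskip
\noindent(OU)\quad \emph{In Theorem \ref{thm:Kw} it is enough to let $n$ run
through an infinite set $S\subset\N$ such that $1\in S$ and
$\gcd\{n-1:n\in S\}=1$.}
\medskip

As explained in \cite{Kw20}, a later argument of Ulanovskii for the case
$2\in S$ contains a gap. We know of no proof or disproof of (OU) in the
literature. The next two corollaries settle it, and their proofs do not use
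Theorem \ref{thm:Kw}.

\begin{corollary}\label{cor:walk}
Let $S\subset\N$ be infinite, and let $\mu,\nu$ be probability measures with
$\mu((0,\infty))>0$. If $\mu^{*n}$ and $\nu^{*n}$ have the same trace for all
$n\in S$, then $\mu^{*n}=\nu^{*n}$ for all $n\in S$. In particular, $\mu=\nu$
if $\gcd S=1$. These conclusions fail for every non-empty finite set $S$.
\end{corollary}

\begin{corollary}\label{cor:complex}
Let $S\subset\N$ be infinite, with $1\in S$. The following are equivalent.
\begin{enumerate}
\item If $\mu,\nu$ are finite complex measures, $\mu$ has non-zero trace, and
$\mu^{*n},\nu^{*n}$ have the same trace for all $n\in S$, then $\mu=\nu$.
\item The polynomials $P_n(c)=c^n-(c-1)^n$, $n\in S$, separate the points of
$\C$.
\end{enumerate}
Both hold if $2\in S$. For $S=\{1\}\cup3\N$, assertion {\rm(1)} fails even for
real signed measures.
\end{corollary}

So for probability measures (OU) is true, and its arithmetic condition is
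superfluous. For signed measures it is false, because $\{1\}\cup3\N$ satisfies
that condition.

\begin{remark}
There is no analogue for half-planes in $\R^2$ without further hypotheses. Let
$\rho$ be a probability density with $\widehat\rho=0$ outside $[-1,1]$, and
put $\rho_1(y)=\rho(y)\cos3y$. Let $\mu_0$ be a probability measure charging
both open half-lines, and let $\mu_0^-$ be its restriction to $(-\infty,0)$.
Then $\mu=\mu_0\otimes\rho$ and $\nu=\mu+\mu_0^-\otimes\rho_1$ are distinct
probability measures. Since $\rho*\rho_1=0$, the measures $\mu^{*n}$ and
$\nu^{*n}$ agree on $(0,\infty)\times\R$ for every $n$.
\end{remark}

\subsection{L\'evy processes}

For a L\'evy process $X$, the law of $X_t$ has transform $e^{tu}$. The
\emph{exponent} $u$ is continuous and satisfies $u(0)=0$, $\re u\le0$ and
$|u(x)|\le C(1+x^2)$ (see \cite{Sato}). Theorem \ref{thm:Kw} shows that the
traces at the times $h,2h,3h,\dots$ determine $X$, provided that
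$\mathbb P(X_1>0)>0$. It turns out that, in contrast with random walks,
finitely many times can be enough.

\begin{corollary}\label{cor:levy}
For a non-empty set $S\subset(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item If $X,Y$ are L\'evy processes, $X_1$ is not bounded above, and the laws
of $X_t$ and $Y_t$ have the same trace for all $t\in S$, then $X$ and $Y$ have
the same law.
\item $S$ is admissible.
\end{enumerate}
If $S$ is unbounded, then the hypothesis on $X_1$ in {\rm(1)} can be weakened
to $\mathbb P(X_1>0)>0$.
\end{corollary}

\begin{remark}
For $S\subset(0,T]$ the hypothesis on $X_1$ cannot be weakened in this way. If
$t-X_t$ is a compound Poisson subordinator, its jumps of size greater than $T$
affect the traces only through their total rate.
\end{remark}

Sect.~\ref{sec:lem} contains the lemmata, including the Wronskian argument.
Theorem \ref{thm:main} is proved in Sect.~\ref{sec:thm}. Corollaries
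\ref{cor:walk} and \ref{cor:complex} are deduced from it in
Sect.~\ref{sec:walk}, and Corollary \ref{cor:levy} in Sect.~\ref{sec:levy}.

\section{Some Lemmata}\label{sec:lem}

We begin with standard facts from the theory of Hardy spaces.

\begin{lemma}[see \cite{Dur70,Gar07}]\label{lem:Hp}\leavevmode
\begin{enumerate}
\item A finite complex measure $\lambda$ has zero trace if and only if
$\widehat\lambda\in H^\infty$, and then $\widehat\lambda\in\B$.
\item A function of bounded type in $\Hp$, or a bounded holomorphic function
in a half-disc, vanishes identically if its boundary values vanish on a set of
positive measure.
\item The Smirnov class $N^+$ of $\Hp$ is an algebra containing $H^\infty$ and
all holomorphic functions with non-negative real part. A function in $N^+$
with bounded boundary function lies in $H^\infty$ and is the Poisson integral
of its boundary function.
\end{enumerate}
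\end{lemma}

In the next three lemmata, $S$ is admissible and the functions $a_t$, $t\in S$,
are holomorphic in a domain $G$. A \emph{solution} is a pair $(u,v)$,
holomorphic in a subdomain of $G$, such that \eqref{eq:main} holds and $u-v$
is non-constant. We assume that a solution exists, so that no $a_t$ vanishes
identically. We write
$$\delta=u-v,\qquad \sigma=u'+v',\qquad p=u'v',\qquad
\alpha_t=\frac{a_t'}{t\,a_t}.$$
Differentiating \eqref{eq:main} gives
\begin{equation}\label{eq:exp}
e^{tu}=\frac{a_t'/t-v'a_t}{\delta'},\qquad
e^{tv}=\frac{a_t'/t-u'a_t}{\delta'}
\end{equation}
and
\begin{equation}\label{eq:alpha}
\alpha_t=\frac\sigma2+\frac{\delta'}2\coth\frac{t\delta}2 .
\end{equation}
Fix $t_1<t_2<t_3$ in $S$, and abbreviate $\alpha_j=\alpha_{t_j}$. By
\eqref{eq:alpha}, the functions $\alpha_1,\alpha_2,\alpha_3$ are distinct.

\begin{lemma}\label{lem:W}
There are functions $p_0,p_1,q_0,q_1$, meromorphic in $G$, such that every
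solution satisfies
$$p=p_1\sigma+p_0,\qquad \sigma^2+q_1\sigma+q_0=0 .$$
Consequently, a solution can be continued, as a solution, along every path in
$G$ that avoids a certain discrete set. Near any $z_0\in G$, after a
substitution $z=z_0+\zeta^n$, the continued functions $u',v',e^{tu},e^{tv}$
are meromorphic at $\zeta=0$.
\end{lemma}

\begin{proof}
Put $A=\delta''/\delta'$ and $B=(u''v'-u'v'')/\delta'$, so that
\begin{equation}\label{eq:AB}
u''=Au'-B,\qquad v''=Av'-B.
\end{equation}
Both $e^{tu}$ and $e^{tv}$ satisfy
$$y''-(t\sigma+A)y'+(t^2p+tB)y=0,$$
and hence so does $a_t$. This is the vanishing of the Wronskian of the three
terms of \eqref{eq:main}. It gives
\begin{equation}\label{eq:sys}
B-\alpha_jA+t_jp=t_j\alpha_j\sigma-\alpha_j'-t_j\alpha_j^2,\qquad j=1,2,3.
\end{equation}
Regard \eqref{eq:sys} as a linear system for $B,A,p$. By \eqref{eq:alpha}, its
determinant is $\pm\frac12\delta'D(\delta)$, where $D(w)$ is the determinant
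with rows $(1,\coth(t_jw/2),t_j)$. As $w\to+\infty$ we have
$D(w)\sim\pm2(t_3-t_2)e^{-t_1w}$, so $D(\delta)\not\equiv0$. Cramer's rule now
gives
$$A=A_1\sigma+A_0,\qquad B=B_1\sigma+B_0,\qquad p=p_1\sigma+p_0.$$
The six coefficients are meromorphic in $G$ and depend only on the $a_t$.
Moreover,
\begin{equation}\label{eq:lead}
B_1-\alpha_jA_1+t_jp_1=t_j\alpha_j,\qquad j=1,2,3.
\end{equation}

From \eqref{eq:AB} we get $\sigma'=A\sigma-2B$ and $p'=2Ap-B\sigma$. Comparing
with the derivative of $p=p_1\sigma+p_0$, we find
$$2Ap-B\sigma-p_1(A\sigma-2B)-p_1'\sigma-p_0'=0.$$
This is a quadratic equation for $\sigma$ with coefficients meromorphic in
$G$. By \eqref{eq:lead}, its leading coefficient is
$$A_1p_1-B_1=-(t_j+A_1)(\alpha_j-p_1),\qquad j=1,2,3.$$
Each of the identities $A_1\equiv-t_j$ and $\alpha_j\equiv p_1$ holds for at
most one $j$. So the leading coefficient is not identically zero, which proves
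the first assertion.

It follows that $u'$ and $v'$, the roots of $T^2-\sigma T+p$, are algebraic
over the field of meromorphic functions in $G$. Such functions continue along
all paths that avoid a discrete set, and they have Puiseux expansions at every
point. The remaining assertions follow by integration and from \eqref{eq:exp}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Any two solutions in the same disc have the same $\sigma$.
\end{lemma}

\begin{proof}
Let the solutions be $(u_1,v_1)$ and $(u,v)$. Subtract $(u_1+v_1)/2$ from all
four functions, changing the $a_t$ accordingly. Then take $u_1-v_1$ as the new
variable $z$ on a smaller domain. We may thus assume that
$$a_t(z)=2\sinh(tz/2),$$
and we have to show that $\sigma=u'+v'\equiv0$.

Apply Lemma \ref{lem:W} with $G=\C$. Continue $(u,v)$ to a point near $0$, and
put $z=\zeta^n$ as in that lemma. Since $e^{tu}$ and $e^{tv}$ are meromorphic
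at $\zeta=0$, the differentials $du$ and $dv$ have at most simple poles there.
If $m,m'$ are their residues, then
$$\ord e^{tu}=tm,\qquad \ord e^{tv}=tm',\qquad \ord a_t=n\qquad(t\in S),$$
where all orders are taken at $\zeta=0$.

If $m\ne m'$, then $n=t\min(m,m')$ for every $t\in S$, which is impossible.
Suppose that $m=m'\ne0$. Then $S\subset|m|^{-1}\Z$, so $S$ is unbounded by
admissibility. Also, $\delta$ is holomorphic at $\zeta=0$, and
$$n=tm+\ord(1-e^{-t\delta}).$$
The last term lies between $0$ and $\ord(\delta-\delta(0))$, so we get a
contradiction as $t\to\infty$.

Hence $u$ and $v$ are holomorphic at $\zeta=0$. As $a_t(0)=0$, we have
$e^{t\delta(0)}=1$ for all $t\in S$. Therefore \eqref{eq:alpha} remains true
with $\delta_0=\delta-\delta(0)$ in place of $\delta$. Define
$$K(w)=\frac{\coth(t_1w/2)-\coth(t_2w/2)}{\coth(t_2w/2)-\coth(t_3w/2)}.$$
Since $\alpha_t=\frac12\coth(tz/2)$, formula \eqref{eq:alpha} yields
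$$K(\delta_0)=\frac{\alpha_1-\alpha_2}{\alpha_2-\alpha_3}=K(z).$$
The function $K$ is even, $K(0)\ne0,\infty$, and
$$K(w)=K(0)\Bigl(1+\frac{t_2(t_3-t_1)}{12}\,w^2+O(w^4)\Bigr).$$
So $K$ is an injective function of $w^2$ near $0$, and $\delta_0=\pm z$. Now
\eqref{eq:alpha} gives $\sigma\equiv0$ on this branch, and hence also for the
original solution.
\end{proof}

\begin{lemma}\label{lem:cont}
Every disc in $G$ contains a disc on which there is a solution. There are
functions $\Sigma$ and $b_t$ $(t\in S)$, meromorphic in $G$, such that every
solution satisfies
$$u'+v'=\Sigma,\qquad e^{t(u+v)}=b_t.$$
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:W}. By Lemma \ref{lem:rigid},
the continuation of $\sigma$ depends neither on the path nor on the initial
solution. It is single-valued and satisfies the quadratic equation of Lemma
\ref{lem:W}, so it is a meromorphic function $\Sigma$ in $G$. The same is then
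true of $p=p_1\sigma+p_0$. Finally, \eqref{eq:exp} gives
$$e^{t(u+v)}=\frac{(a_t'/t)^2-\sigma a_ta_t'/t+p\,a_t^2}{\sigma^2-4p}.\qedhere$$
\end{proof}

The last lemma will supply the counterexamples.

\begin{lemma}\label{lem:pert}
Let $\kappa>0$. Let $g$ be holomorphic in the strip $|\im z|<1$, with $g$ and
$g'$ continuous on the closed strip. Suppose that $g(0)=0$, that
$g(-x)=\overline{g(x)}$ for real $x$, and that
$|g(z)|+|g'(z)|\le\kappa(1+|z|)^{-2}$. Then $-\kappa\log(1+x^2)+g(x)$ is the
exponent of a L\'evy process $X$ such that $X_1$ is not bounded above.
\end{lemma}

\begin{proof}
The function $m(y)=\frac1{2\pi}\int_\R g(x)e^{ixy}\,dx$ is real and bounded.
Integrating by parts and moving the line of integration to $\im z=\pm1$, we
get $|y\,m(y)|\le(\kappa/\pi)e^{-|y|}$. Hence $g=\widehat m$ and
$\int m=g(0)=0$. Therefore
$$-\kappa\log(1+x^2)+g(x)=\int_\R(e^{-ixy}-1)
\Bigl(\frac{\kappa e^{-|y|}}{|y|}+m(y)\Bigr)\,dy.$$
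The density on the right is positive. So this is a L\'evy exponent, and the
process has arbitrarily large positive jumps.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

Since $|a_r|\le2$ on $\R$, we have $|a_r|\le2$ in $\Hp$ for all $r\in S$. Fix
$s<t$ in $S$, and put $\delta=u-v$. Call $x_0\in E$ \emph{good} if
$e^{(t-s)\delta(x_0)}\ne1$. The level sets of $\delta$ have measure zero, so
almost every real point is good.

The map
$$\Pi(u,v)=(e^{su}-e^{sv},\,e^{tu}-e^{tv})$$
has Jacobian $st\,e^{su+tv}(e^{(t-s)(u-v)}-1)$. Thus, if $x_0$ is good, $\Pi$
has a holomorphic inverse near $(u(x_0),v(x_0))$. The formula
$(u,v)=\Pi^{-1}(a_s,a_t)$ extends $u$ and $v$ continuously to a closed upper
half-disc about $x_0$, and holomorphically to its interior. By Lemma
\ref{lem:Hp}(2), all the equations \eqref{eq:main} persist in the half-disc.
So we have a solution in the sense of Sect.~\ref{sec:lem}, with $G=\Hp$.

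Let $\Sigma$ and $b_r$ be given by Lemma \ref{lem:cont}. Then $b_r$ extends
continuously to every good point, with value $e^{r(u+v)}$. Below, $(u,v)$ also
denotes solutions in discs of $\Hp$.

\subsection{Proof of (1)}
It suffices to show that $|b_r|\le1$ in $\Hp$. Otherwise, Lemma \ref{lem:cont}
gives a solution in some disc on which $\re(u+v)>0$. At a point of this disc
where $\re u\ne\re v$, we would have $|e^{ru}-e^{rv}|\to\infty$ as
$r\to\infty$ in $S$. This contradicts $|a_r|\le2$. Hence $\re(u-v)\equiv0$ in
the disc, and $u-v$ is constant, which is again a contradiction.

\subsection{Proof of (2)}
We have $b_r'/b_r=r\Sigma$. So every pole of $\Sigma$ is simple, and its
residue $m$ satisfies $rm\in\Z$ for all $r\in S$. Since $S$ lies in no $h\Z$,
the function $\Sigma$ has no poles. Let $W$ be the primitive of $\Sigma$ in
$\Hp$ that agrees with $u+v$ for one solution. Then $b_r=e^{rW}$.

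For any other solution, $u+v-W$ is a constant $c$ with $e^{rc}=1$ for all
$r\in S$, and this forces $c=0$. In particular, $W$ extends continuously to
every good point, with value $u+v$.

The functions
$$g_r=\tfrac12a_re^{-rW/2},\qquad r\in S,$$
are holomorphic in $\Hp$. They satisfy $|g_r|\le e^{-r\re W/2}$, and
$g_r=\sinh(r\delta/2)$ for every solution. Choose $M>0$ so large that, on the
set $\{\re W>M\}$, the principal branch
$$\eta=\frac2s\operatorname{arcsinh}g_s$$
is holomorphic and satisfies $|\sinh(t\eta/2)|\ge|\sinh(s\eta/2)|$. This is
possible because $t>s$ and $\eta\to0$ as $\re W\to+\infty$.

Let $\Omega$ be a component of $\{\re W>M\}$, and take a solution in a disc of
$\Omega$. Since $\sinh(s\delta/2)=\sinh(s\eta/2)$, we have
$\delta=(-1)^k\eta+2\pi ik/s$ for some $k\in\Z$. By the identity theorem,
\begin{equation}\label{eq:k}
g_r=\sinh\Bigl((-1)^k\frac{r\eta}2+\frac{\pi ikr}s\Bigr)
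\quad\text{in }\Omega,\qquad r\in S.
\end{equation}

Suppose that $k\ne0$, and choose $r\in S$ with $kr/s\notin\Z$. If $\re W$ were
unbounded in $\Omega$, then $g_r$ and $\eta$ would both tend to $0$ along a
sequence, contrary to \eqref{eq:k}. So the function equal to $\re W-M$ in
$\Omega$ and to $0$ elsewhere is bounded and subharmonic in $\Hp$. It vanishes
near every good point, because $\re(u+v)\le0$ there. By the extended maximum
principle it vanishes identically, which is absurd.

Hence $k=0$, and \eqref{eq:k} gives $|g_t|\ge|g_s|$ in $\Omega$. This means
that $e^{(t-s)\re W/2}|a_s|\le|a_t|\le2$ there. As $\Omega$ was arbitrary, we
conclude that
$$\max(\re W,0)\le M+\frac2{t-s}\log\frac2{|a_s|}\quad\text{in }\Hp.$$
The left side is subharmonic, and the right side is superharmonic and not
identically infinite. So the left side has a harmonic majorant, and the proof
is complete.

\section{Proof of Corollaries \ref{cor:walk} and \ref{cor:complex}}
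\label{sec:walk}

Let $S\subset\N$ be infinite, and let $\mu,\nu$ be finite complex measures
such that $\mu^{*n}$ and $\nu^{*n}$ have the same trace for $n\in S$. Put
$\varphi=\widehat\mu$ and $\psi=\widehat\nu$, so that
$a_n=\varphi^n-\psi^n\in\B$ for $n\in S$. Multiplying both measures by a
constant, we may assume that $|\varphi|,|\psi|\le1$. Define
$\omega=\psi/\varphi\in\C\cup\{\infty\}$ wherever $(\varphi,\psi)\ne(0,0)$.

\begin{lemma}\label{lem:alt}
One of the following holds.
\begin{enumerate}
\item[(A)] Outside a set of measure zero, $\omega$ takes only finitely many
values.
\item[(B)] For every $n\in S$ we have $a_n\not\equiv0$ and
$(\varphi\psi)^n\in H^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails. Then no $a_n$ vanishes identically, so by Lemma
\ref{lem:Hp}(2) each $a_n$ is non-zero almost everywhere. For $m<n$ in $S$,
$$\frac{a_m^n}{a_n^m}=R(\omega)\quad\text{a.e.},\qquad\text{where}\quad
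R(w)=\frac{(1-w^m)^n}{(1-w^n)^m}.$$
The rational function $R$ is non-constant, since it has a zero of order $n-m$
at $1$. If $\omega$ were constant on a set of positive measure, then Lemma
\ref{lem:Hp}(2) would make $R(\omega)$ constant almost everywhere, and (A)
would hold.

So all level sets of $\omega$ have measure zero. In particular, the open set
$E=\{\varphi\psi\ne0\}$ has full measure. Choose continuous logarithms $u,v$
of $\varphi,\psi$ on each component of $E$. Theorem \ref{thm:main}(1) then
gives (B).
\end{proof}

\subsection{Proof of Corollary \ref{cor:walk}}
In case (B), the measure $\mu^{*n}*\nu^{*n}$ has zero trace for $n\in S$. This
is impossible, because both factors are positive measures that charge
$(0,\infty)$.

So (A) holds. Near $0$ the function $\omega$ is continuous, and $\omega(0)=1$.
Hence $\omega=1$ on an interval. Each $a_n$, $n\in S$, vanishes on this
interval and therefore identically. Thus $\mu^{*n}=\nu^{*n}$ for $n\in S$. If
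$\gcd S=1$, it follows that $\varphi=\psi$ at every point.

Counterexamples for finite $S$ are constructed in Sect.~\ref{sec:comm}.

\subsection{Proof of Corollary \ref{cor:complex}}
Assume (2), let $\mu,\nu$ be as in (1), and suppose that $\mu\ne\nu$. Then
$a_1=\varphi-\psi$ is non-zero almost everywhere. We shall show that
$\varphi\in H^\infty$, which contradicts the hypothesis on the trace of $\mu$.

In case (A), the function $\varphi/a_1$ takes finitely many values outside a
null set. If it takes the value $c$ on a set of positive measure, then
$a_n=P_n(c)a_1^n$ on that set, and hence identically, for every $n\in S$. By
(2) there is only one such $c$. So $\varphi=ca_1\in H^\infty$.

In case (B), we have $b=\varphi\psi\in H^\infty$. Since $P_n(1-c)=P_n(c)$ for
odd $n$, condition (2) implies that $S$ contains an even number $n$. The
quotient $(\varphi^n-\psi^n)/(\varphi^2-\psi^2)$ is a polynomial in
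$\varphi^2+\psi^2=a_1^2+2b$ and $b$. Therefore
$$a_n=(\varphi+\psi)\,Q\quad\text{with } Q\in H^\infty,$$
and $Q\not\equiv0$ because $a_n\not\equiv0$. So $\varphi+\psi$ is of bounded
type. Its square is $a_1^2+4b\in H^\infty$, whence
$\varphi+\psi\in H^\infty$ and $\varphi\in H^\infty$.

Conversely, suppose that $c_+\ne c_-$ and $P_n(c_+)=P_n(c_-)$ for all
$n\in S$. Put $a(z)=iz/(1-iz)^2\in\B$, and define
$$\varphi(x)=c_\pm a(x),\qquad \psi(x)=(c_\pm-1)a(x)\qquad\text{for }\pm x\ge0.$$
These functions are continuous and lie in $L^2(\R)$ together with their
derivatives. So they are the transforms of integrable functions, which define
measures $\mu\ne\nu$. For $n\in S$ we have
$\varphi^n-\psi^n=P_n(c_+)a^n\in\B$. On the other hand,
$\varphi\notin H^\infty$, since otherwise Lemma \ref{lem:Hp}(2) would give
$\varphi=c_+a$ on all of $\R$. Thus (1) fails.

Finally, $P_2(c)=2c-1$ separates points. For $S=\{1\}\cup3\N$, take
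$c_\pm=e^{\pm\pi i/6}/\sqrt3$. Then $(c_\pm-1)^3=c_\pm^3$, so $P_n(c_\pm)=0$
for $n\in3\N$, while $P_1\equiv1$. The resulting measures are real, because
$c_-=\overline{c_+}$ and $a(-x)=\overline{a(x)}$.

\section{Proof of Corollary \ref{cor:levy}}\label{sec:levy}

\subsection{Admissible sets}
Let $u,v$ be the exponents of $X,Y$, which we take to be independent. Then
\eqref{eq:main} holds on $\R$ with $a_t\in\B$. Suppose that
$\delta=u-v\not\equiv0$. Since $\delta$ is continuous and $\delta(0)=0$, no
$a_t$ vanishes identically.

We first check that $\delta$ is constant on no set of positive measure.
Suppose that $\delta=c$ on such a set $F$, and fix $s<t$ in $S$. For $r=s,t$
we have $a_r=C_re^{ru}$ on $F$, where $C_r=1-e^{-rc}$. By Lemma
\ref{lem:Hp}(2), $C_r\ne0$.

Choose a density point $x_0\in F$. On a small closed half-disc about $x_0$,
let $\ell_r$ be the continuous branch of $r^{-1}\log(a_r/C_r)$ with
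$\ell_r(x_0)=u(x_0)$. Then $\ell_s=u=\ell_t$ on $F$ near $x_0$, so
$\ell_s\equiv\ell_t$. It follows that $|a_s/C_s|^{1/s}=|a_t/C_t|^{1/t}$ in the
half-disc, and hence in $\Hp$ and on $\R$. Dividing by $e^{\re u}$, we obtain
$$|1-e^{-s\delta}|^{1/s}=C\,|1-e^{-t\delta}|^{1/t}\quad\text{on }\R$$
with a constant $C>0$. This is impossible, since $s\ne t$ and $\delta$ takes
arbitrarily small non-zero values.

Theorem \ref{thm:main} therefore applies with $E=\R$. If $S$ is unbounded,
part (1) shows that $X_t+Y_t\le0$ almost surely for $t\in S$. But
$\mathbb P(X_1>0)>0$ implies that $\mathbb P(Y_t>0)=\mathbb P(X_t>0)>0$, a
contradiction.

If $S$ is bounded, then it lies in no $h\Z$, and part (2) provides a function
$W$. As $\re W$ has a positive harmonic majorant, $W$ is a difference of two
holomorphic functions with non-negative real parts. So $W/(z+i)^2\in N^+$. The
boundary function of this quotient is $(u+v)/(x+i)^2$, which is bounded and
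continuous. By Lemma \ref{lem:Hp}(3), $W$ is continuous up to $\R$.

Now $\re W$ is a difference of positive harmonic functions and is continuous
up to $\R$. Its Herglotz representation therefore reads
$$\re W(z)=c\im z+\frac1\pi\int_\R
\frac{\im z\cdot\re(u+v)(x)}{|z-x|^2}\,dx\le c\im z$$
for some real $c$. Hence $e^{W+icz}\in H^\infty$. The boundary function of
$e^{W+icz}$ is the transform of the law of $X_1+Y_1-c$. So $X_1+Y_1\le c$
almost surely. By independence, $X_1$ is bounded above, a contradiction.

This proves that (2) implies (1), and also the last assertion of the
corollary. It remains to give counterexamples for the sets that are not
admissible.

\subsection{Finite sets of commensurable times}\label{sec:comm}
After rescaling time, we may assume that $S\subset\{1,\dots,N\}$. Put
$$g(z)=\varepsilon\,\frac{iz(1+z^2)^N}{(2-iz)^{2N+3}},\qquad
u=-\log(1+x^2),\qquad v=u+g.$$
For small $\varepsilon>0$, Lemma \ref{lem:pert} shows that $u$ and $v$ are
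distinct exponents of processes that are unbounded above. The function $g$
lies in $\B$ and has a zero of order $N$ at $i$. Hence
$$e^{nu}-e^{nv}=\frac{1-e^{ng(z)}}{(1+z^2)^n}\in\B,\qquad n=1,\dots,N.$$
So the traces agree on $S$, although the laws differ at every time. The laws
at time $1$ also prove the last assertion of Corollary \ref{cor:walk}.

\subsection{Two times}
Let $S=\{s,t\}$ with $s<t$. Consider the holomorphic equations
$$e^{rV}\,\frac{e^{r\eta\theta}-1}{r\eta}=1,\qquad r=s,t.$$
They hold at $(V,\theta,\eta)=(0,1,0)$, where the Jacobian matrix with respect
to $(V,\theta)$ has rows $(s,1)$ and $(t,1)$. Solve for $V$ and $\theta$, and
put $U=V+\eta\theta$. This gives distinct functions $U(\eta),V(\eta)$,
holomorphic near $0$ and with real Taylor coefficients, such that
$U(0)=V(0)=0$ and
$$e^{rU(\eta)}-e^{rV(\eta)}=r\eta,\qquad r=s,t.$$

Put $\kappa=1/(t-s)$ and $\gamma=s\kappa$, and take an integer
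$n\ge2\gamma+5$. In the strip $|\im z|\le1$, let
$$\eta(z)=\varepsilon\,\frac{iz(1+z^2)^{1+\gamma}}{(2-iz)^n},$$
with the principal branch of the power. For small $\varepsilon>0$, both
$U\circ\eta$ and $V\circ\eta$ satisfy the hypotheses of Lemma \ref{lem:pert}.
Thus
$$u=-\kappa\log(1+x^2)+U(\eta),\qquad v=-\kappa\log(1+x^2)+V(\eta)$$
are distinct exponents of processes that are unbounded above. Since
$t\kappa=1+\gamma$, we have
$$e^{su}-e^{sv}=s\varepsilon\,\frac{ix(1+x^2)}{(2-ix)^n},\qquad
e^{tu}-e^{tv}=t\varepsilon\,\frac{ix}{(2-ix)^n}.$$
Both functions lie in $\B$, so the traces agree at the times $s$ and $t$. This
completes the proof.

\end{document}
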